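\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\arraystretch}{1.35}

\begin{document}

\title{Salamis, thick lines and the cost of a third end}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hua and M\"unch proved that a weighted graph with non-negative Ollivier curvature and two ends of infinite volume has no further end, is flat, and carries a harmonic function with constant gradient. We obtain these conclusions from a thick line, a metric condition which many one-ended graphs satisfy. An ordinary line does not suffice: we exhibit a regular Ricci flat graph which contains a line and is not quasi-isometric to any product with $\R$. We then drop the curvature assumption. On every graph, we prove a sharp inequality for the total curvature along geodesics between two ends, in which equality excludes a third end. Moreover, given $N\geq 3$ ends of infinite volume, it takes at least $N-1$ edges to block the negatively curved connections between them. This number is optimal for every $N$.
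\end{abstract}

\tableofcontents

\section{Introduction}

One need not see both ends of a salami to tell which way it runs. In \cite{HM}, a \emph{salami} is a graph with non-negative Ollivier curvature and at least two ends of infinite volume. We will replace the two ends by a direction.

Call two vertex sets $X,Y$ \emph{opposite} if there is a finite set $K$ such that any $x\in X$ and $y\in Y$ are joined by some geodesic through $K$. Let $h(X)$ be the Cheeger constant of $X$ at infinity. A \emph{thick line} is a pair of opposite sets with $h(X)=h(Y)=0$. Two ends of infinite volume form a thick line, and so do two opposite orthants of $\Z^n$.

\begin{theorem}\label{thm:Main}
Let $G=(V,w,m,d)$ be a graph with non-negative Ollivier curvature which contains a thick line. Then,

\smallskip
\begin{tabular}{lp{11.5cm}}
(Theorem~\ref{thm:harmonic}) & $G$ carries a harmonic function $f$ with $\nabla_+f=\nabla_-f=1$,\\
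(Corollary~\ref{cor:flat}) & $G$ is flat,\\
(Theorem~\ref{thm:ends}) & $G$ has at most two ends,\\
(Corollary~\ref{cor:recurrent}) & $G$ is recurrent if it has two ends,\\
(Proposition~\ref{prop:parallel}) & Every gradient line of $f$ has a parallel through every vertex, if $d$ is the combinatorial distance.
\end{tabular}
\end{theorem}

The weights are arbitrary, so this contains \cite[Theorem~1.1]{HM}. The proof runs as follows. The Busemann function of a ray in a graph need not be superharmonic, even in $\Z^2$. We therefore replace the distance to a remote vertex by a maximal $1$-Lipschitz solution of $\Delta g\geq\lambda g$ on a remote set with small boundary. Such a function has slope one except at vertices where $\Delta g=\lambda g$, and summation by parts shows that $\lambda g$ is small there. In the limit, we obtain superharmonic functions $b_X$ and $b_Y$. Since $X$ and $Y$ are opposite, $b_X+b_Y$ attains its minimum, and so it is constant.

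Under bounded geometry, thickness follows from a condition on a single line. We call a line \emph{smooth} if, arbitrarily far out in each of its two directions, it has two vertices such that the geodesics between them cover some ball of radius one.

\begin{corollary}\label{cor:MainSmooth}
The conclusions of Theorem~\ref{thm:Main} hold for every graph with bounded geometry and non-negative Ollivier curvature which contains a smooth line.
\end{corollary}

Our second result has no curvature hypothesis. The \emph{total curvature} of a path is the sum of $d(x,y)\kappa(x,y)$ over its edges. For the combinatorial distance, $\tau(X,Y)$ is the lower limit of the total curvature of geodesics from $X$ to $Y$ as both endpoints go to infinity, and $\tau_F(X,Y)$ is the same quantity for geodesics avoiding an edge set $F$. For general path metrics, see Definition~\ref{def:tau}.

\begin{theorem}\label{thm:MainTotal}
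Let $G=(V,w,m,d)$ be any graph, and let $X_1,\ldots,X_N$ be pairwise opposite sets with $h(X_i)<\infty$. Then,

\smallskip
\begin{tabular}{lp{11cm}}
(Theorem~\ref{thm:total}) & $\tau(X_i,X_j)\leq h(X_i)+h(X_j)$ for all $i\neq j$,\\
(Theorems~\ref{thm:total},~\ref{thm:ends}) & If equality holds for one pair, then $G$ has at most two ends and carries a function $f$ with $\nabla_+f=\nabla_-f=1$,\\
(Theorem~\ref{thm:count}) & If $N\geq3$ and $F$ is any set of at most $N-2$ edges, then $\tau_F(X_i,X_j)<h(X_i)+h(X_j)$ for some $i\neq j$.
\end{tabular}
\end{theorem}

In particular, two ends $X,Y$ of infinite volume are the only ends as soon as $\tau(X,Y)\geq0$. This allows infinitely many negatively curved edges, and it asks nothing of the edges deep inside a hypothetical third end.

For the last assertion, we restrict the gradients of $e^{-tb_{X_i}}$ to $F$. If the assertion failed, these $N$ vectors would have pairwise negative inner products for large $t$, which is impossible in dimension $N-2$. Choosing for $F$ the set of negatively curved edges gives a special case.

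\begin{corollary}\label{cor:MainCount}
A graph with at most $k$ edges of negative Ollivier curvature has at most $\max(2,k+1)$ ends of infinite volume. The bound is attained for every $k$.
\end{corollary}

\subsection{Interpretation of the results}

By the theorem of Cheeger and Gromoll \cite{CG}, a line in a complete manifold of non-negative Ricci curvature splits off as a factor. The proof has an analytic half, which produces a harmonic function with gradient of length one, and a geometric half, which turns this function into a product structure. Theorem~\ref{thm:Main} and Corollary~\ref{cor:MainSmooth} give the analytic half for graphs.

On a manifold, a detour from a line through a point at distance $s$ costs only $O(s^2)$. Smoothness asks for the discrete counterpart, namely that small detours can be free. Some such requirement is necessary, as the examples in Section~\ref{sec:Examples} show.
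\begin{itemize}
\item A regular graph with zero curvature on all edges can contain a line, have no non-constant Lipschitz harmonic function, and fail to be quasi-isometric to any product with $\R$ (Example~\ref{ex:orbifold}).
\item Theorem~\ref{thm:Main} fails if $h(X)=0$ and $h(Y)$ is merely small, and Corollary~\ref{cor:MainSmooth} fails if the line is smooth in one direction only (Example~\ref{ex:wedge}).
\end{itemize}
In \cite{HM}, splitting up to quasi-isometry is named as the most one could expect from a line in a graph. The first example disproves this statement. Whether a \emph{thick} line forces a quasi-isometric product structure under bounded geometry is not decided here.

\subsection{History of the problem}

The closest earlier work is \cite{HM}. There, the harmonic function comes from a variational problem for extremal Lipschitz extensions from a finite set which disconnects the graph. The idea of combining extremal Lipschitz functions with summation by parts is taken from that paper. Its construction needs two ends and non-negative curvature everywhere.

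For graphs of bounded geometry with non-negative curvature outside a ball $B_R$, Hua and M\"unch \cite{HM2} later bounded the number of non-parabolic ends by the size of the sphere of radius $R+1$. Hehl and M\"unch \cite{HeM} obtained harmonic functions of constant gradient on covers of finite graphs. They also bounded the first Betti number by the number of edges meeting the negatively curved region. Transitive graphs of non-negative curvature are quasi-isometric to lattices, by Brena and Bru\`e \cite{BB} and Brena, Hutchcroft and M\"unch \cite{BHM}. For unweighted graphs of bounded degree, Bai, Cheng and Hua proved polynomial growth and Liouville theorems \cite{BCH1,BCH2}. On manifolds, splitting under a sign condition on integrals of the Ricci curvature along geodesics goes back to Galloway \cite{Ga}.

Our tools are Perron's method, the vanishing discount limit familiar from ergodic control, and the maximum principle for a sum of Busemann functions from \cite{CG}. Other borrowed arguments are credited where they occur.

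\subsection{Structure of the article}

Section~\ref{sec:Setup} fixes the notation. Section~\ref{sec:Busemann} constructs the Busemann functions and proves Theorem~\ref{thm:Main} and the total curvature inequality. Ends are counted in Section~\ref{sec:Count}, and smooth lines are treated in Section~\ref{sec:Smooth}. Section~\ref{sec:Examples} tests the hypotheses and constants on examples.

\section{Setup, notation and basic facts}\label{sec:Setup}

We work in the setting of \cite{HM}. A \emph{graph} $G=(V,w,m,d)$ has a countably infinite vertex set $V$, a symmetric edge weight $w:V^2\to[0,\infty)$ vanishing on the diagonal, and a measure $m:V\to(0,\infty)$. Vertices are adjacent, written $x\sim y$, if $w(x,y)>0$. All graphs are connected and locally finite, and $d$ is a path metric whose closed balls $B_r(x)$ are finite. The combinatorial distance is denoted by $d_0$. We fix $o\in V$ and put $B_r:=B_r(o)$. A graph is \emph{unweighted} if $w\in\{0,1\}$, $m=1$ and $d=d_0$.

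The \emph{excess} of a path $\gamma=(x_0\sim\ldots\sim x_n)$, $n\geq0$, is
\[
\exc(\gamma):=\sum_{i=1}^n d(x_{i-1},x_i)-d(x_0,x_n)\geq0.
\]
A \emph{geodesic} is a path of excess zero. Any two vertices are joined by one, since balls are finite. A \emph{line} is a two-sided infinite path whose finite pieces are geodesics.

For finite $K\subset V$, the set $V\setminus K$ has finitely many connected components. The graph has at least $N$ \emph{ends} if $N$ of them are infinite for some $K$. It has at least $N$ \emph{ends of infinite volume} if $N$ of them have infinite measure for some $K$.

We use the operators
\[
\Delta g(x):=\frac1{m(x)}\sum_y w(x,y)(g(y)-g(x)),\qquad
\nabla_\pm g(x):=\max_{y\sim x}\frac{\pm(g(y)-g(x))}{d(x,y)},
\]
the degree $\Deg(x):=\sum_y w(x,y)/m(x)$, and the inner product $\langle\cdot,\cdot\rangle$ of $\ell^2(V,m)$.

Let $\Lip(1)$ be the set of $1$-Lipschitz functions. Membership can be checked on edges. For $g\in\Lip(1)$, we write
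\[
x\leq_g y\quad\text{if}\quad g(y)-g(x)=d(x,y).
\]
This relation is transitive. A path \emph{ascends} $g$ if $x_{i-1}\leq_g x_i$ for all $i$. Such a path is a geodesic. Conversely, if $x\leq_g y$, then every geodesic from $x$ to $y$ ascends $g$. A \emph{gradient line} of $g$ is a line which ascends $g$.

\subsection{Ollivier curvature}

In the form given in \cite{MW}, the Ollivier curvature \cite{Ol} of an edge $x\sim y$ is determined by
\[
d(x,y)\kappa(x,y)=\inf\{\Delta g(x)-\Delta g(y): g\in\Lip(1),\ x\leq_g y\}.
\]
It is symmetric in $x$ and $y$. As in \cite{HM}, the graph is \emph{flat} if $\min_{y\sim x}\kappa(x,y)=0$ for all $x$. The \emph{total curvature} of $\gamma=(x_0,\ldots,x_n)$ is
\[
T(\gamma):=\sum_{i=1}^n d(x_{i-1},x_i)\kappa(x_{i-1},x_i).
\]
Summing the definition of $\kappa$ along the path gives
\begin{equation}\label{eq:telescope}
T(\gamma)\leq\Delta g(x_0)-\Delta g(x_n)\qquad\text{whenever $\gamma$ ascends $g\in\Lip(1)$.}
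\end{equation}

\begin{definition}\label{def:tau}
For $X,Y\subset V$ and a set $F$ of unoriented edges, let
\[
\tau_F(X,Y):=\lim_{r\to\infty}\inf_\gamma T(\gamma)\in[-\infty,\infty].
\]
The infimum runs over all paths $\gamma$ from $X\setminus B_r$ to $Y\setminus B_r$ with $\exc(\gamma)\leq1/r$ which use no edge of $F$. We put $\tau:=\tau_\emptyset$.
\end{definition}

The infimum is non-decreasing in $r$, with $\inf\emptyset=\infty$. For $d=d_0$ and $r>1$, only geodesics compete. Non-negative curvature implies $\tau\geq0$.

\subsection{Thick lines}

\begin{definition}
The perimeter of $\Omega\subset V$ is $\Per(\Omega):=\sum_{x\in\Omega,\,y\notin\Omega}w(x,y)d(x,y)$. The \emph{Cheeger constant at infinity} of $X\subset V$ is
\[
h(X):=\lim_{r\to\infty}\inf\left\{\frac{\Per(\Omega)}{m(\Omega)}:\emptyset\neq\Omega\subset X\setminus B_r,\ \Per(\Omega)<\infty\right\}.
\]
Here $\Omega$ may be infinite, and the quotient is zero if $m(\Omega)=\infty$. Two sets $X,Y$ are \emph{opposite} if there is a finite $K\subset V$ such that, for all $x\in X$ and $y\in Y$, some geodesic from $x$ to $y$ meets $K$. They form a \emph{thick line} if in addition $h(X)=h(Y)=0$.
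\end{definition}

\begin{lemma}\label{lem:components}
Let $K\subset V$ be finite.
\begin{enumerate}[(1)]
\item Distinct components of $V\setminus K$ are opposite, and $h(C)=0$ for every component $C$ of infinite measure. In particular, every salami contains a thick line.
\item For every $X\subset V$, there is a component $C$ of $V\setminus K$ with $h(X\cap C)=h(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every path between distinct components meets $K$. If $m(C)=\infty$, then $C\setminus B_r$ has infinite measure and finitely many boundary edges. This gives (1).

For $\Omega\subset V\setminus K$, both $\Per(\Omega)$ and $m(\Omega)$ are the sums of the corresponding quantities for the finitely many pieces $\Omega\cap C$. So some non-empty piece has a quotient no larger than that of $\Omega$. Hence $h(X)=\min_C h(X\cap C)$, which gives (2).
\end{proof}

\section{Busemann functions, total curvature and harmonic functions}\label{sec:Busemann}

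No sign condition on the curvature is used before Subsection~\ref{sec:splitting}.

\subsection{Maximal Lipschitz subsolutions}

We begin with a substitute for the distance to a set $\Omega$ whose Laplacian is under control wherever its slope is less than one.

\begin{lemma}\label{lem:perron}
Let $\emptyset\neq\Omega\subset V$ have finite perimeter, and let $\lambda>0$. There is a non-negative $g\in\Lip(1)$ such that
\begin{enumerate}[(1)]
\item $\lambda\sum_{x\in\Omega}g(x)m(x)\leq\Per(\Omega)$,
\item every vertex $a$ with $\nabla_-g(a)<1$ lies in $\Omega$ and satisfies $\Delta g(a)=\lambda g(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite non-empty $W\subset\Omega$, let
\[
\mathcal S_W:=\{g\in\Lip(1): g\geq0,\ g=0\text{ on }\Omega\setminus W,\ \Delta g\geq\lambda g\text{ on }\Omega\}.
\]
This set contains $0$ and grows with $W$. Every $g\in\mathcal S_W$ satisfies
\begin{equation}\label{eq:flux}
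\lambda\sum_{x\in\Omega}g(x)m(x)\leq\sum_{x\in W}\Delta g(x)m(x)=\sum_{x\in W,\,y\notin W}w(x,y)(g(y)-g(x))\leq\Per(\Omega),
\end{equation}
because the terms with $y\in\Omega\setminus W$ are non-positive. By the Lipschitz property, the functions in $\mathcal S_W$ are therefore bounded at each vertex, independently of $W$. Their pointwise supremum $g_W$ again belongs to $\mathcal S_W$. Indeed, the inequality $\Delta g(x)\geq\lambda g(x)$ reads
\[
(\lambda+\Deg(x))g(x)\leq\sum_y\frac{w(x,y)}{m(x)}g(y),
\]
and this passes to suprema.

Suppose $\nabla_-g_W(a)<1$. Then $g_W+s1_a\in\Lip(1)$ for small $s>0$, and adding $s1_a$ does not decrease the Laplacian at vertices other than $a$. If $a\notin\Omega$, or if $a\in W$ and $\Delta g_W(a)>\lambda g_W(a)$, then $g_W+s1_a\in\mathcal S_W$ for small $s$, contrary to maximality. So $a\in\Omega$, and $\Delta g_W(a)=\lambda g_W(a)$ if $a\in W$.

Let $g$ be the increasing limit of $g_W$ along an exhaustion of $\Omega$. Property (1) follows from \eqref{eq:flux} by monotone convergence. If $\nabla_-g(a)<1$, then $\nabla_-g_W(a)<1$ for all large $W$ by local finiteness, and (2) follows from the previous paragraph.
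\end{proof}

\subsection{Existence of Busemann functions}

\begin{definition}\label{def:busemann}
Let $h(X)<\infty$. A \emph{Busemann function} of $X$ is a pointwise limit $b$ of functions $g_n\in\Lip(1)$ with $g_n(o)=0$ and the following property. For every $v\in V$, there are paths $\alpha_n(v)$ from $X\setminus B_n$ to $v$ such that $\alpha_n(v)$ ascends $g_n$ and
\begin{equation}\label{eq:comparison}
\limsup_{n\to\infty}T(\alpha_n(v))\leq h(X)-\Delta b(v).
\end{equation}
\end{definition}

For large $n$, the path $\alpha_n(v)$ has at least one edge. Hence $\nabla_-b=1$ everywhere. In particular, $b$ is unbounded below, since balls are finite. Inequality \eqref{eq:comparison} takes the place of the Laplacian comparison theorem.

\begin{lemma}\label{lem:existence}
Every set $X$ with $h(X)<\infty$ has a Busemann function.
\end{lemma}

\begin{proof}
Fix $n\in\N$, and choose $\Omega\subset X\setminus B_n$ of finite perimeter with $\Per(\Omega)/m(\Omega)<h(X)+1/n$. Let $g^\lambda$ be the function of Lemma~\ref{lem:perron}. For finite non-empty $W\subset\Omega$, we have
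\[
\lambda\sum_{x\in W}\bigl(g^\lambda(o)-d(o,x)\bigr)m(x)\leq\Per(\Omega).
\]
Letting first $\lambda\to0$ and then $W\uparrow\Omega$ shows $\limsup_{\lambda\to0}\lambda g^\lambda(o)\leq\Per(\Omega)/m(\Omega)$. So we can fix $\lambda\leq1/n$ such that $g:=g^\lambda$ satisfies $\lambda g(o)\leq h(X)+1/n$.

Starting at a vertex $v$, we walk along edges on which $g$ decreases with slope one, for as long as possible. No vertex is repeated, and we stay in the finite ball $B_{g(v)}(v)$ because $g\geq0$. The walk therefore stops at a vertex $a$ with $\nabla_-g(a)<1$. By Lemma~\ref{lem:perron}, we have $a\in\Omega$ and
\[
\Delta g(a)=\lambda g(a)\leq\lambda g(v)\leq h(X)+\frac{1+d(o,v)}n.
\]
Let $\alpha_n(v)$ be the reversed walk, and let $g_n:=g-g(o)$. By \eqref{eq:telescope},
\[
T(\alpha_n(v))\leq h(X)+\frac{1+d(o,v)}n-\Delta g_n(v).
\]
A subsequence of $(g_n)$ converges pointwise, and its limit is a Busemann function.
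\end{proof}

\subsection{The total curvature inequality}

Let $b_X=\lim g_n$ and $b_Y=\lim g_n'$ be Busemann functions of $X$ and $Y$, with paths $\alpha_n$ and $\alpha_n'$. For $x=y$ or $x\sim y$, let $\gamma_n(x,y)$ be the path which follows $\alpha_n(x)$, steps to $y$ if $y\neq x$, and then follows $\alpha_n'(y)$ backwards. It leads from $X\setminus B_n$ to $Y\setminus B_n$.

\begin{lemma}\label{lem:sum}
If $X$ and $Y$ are opposite, then $u:=b_X+b_Y$ attains its minimum $\mu$ on $V$. Moreover,
\begin{align}
\limsup_{n\to\infty}\exc(\gamma_n(x,y))&\leq b_X(x)+d(x,y)+b_Y(y)-\mu,\label{eq:excess}\\
\limsup_{n\to\infty}T(\gamma_n(x,y))&\leq h(X)+h(Y)-\Delta b_X(x)-\Delta b_Y(y)+d(x,y)\kappa(x,y),\label{eq:curv}
\end{align}
where the last term is omitted if $x=y$.
\end{lemma}

\begin{proof}
Let $K$ be as in the definition of opposite sets, and put $\mu:=\min_Ku$. Let $a\in X$ and $a'\in Y$ be the endpoints of $\gamma_n(x,y)$, and let $z\in K$ lie on a geodesic between them. The length of $\gamma_n(x,y)$ is $g_n(x)-g_n(a)+d(x,y)+g_n'(y)-g_n'(a')$. Thus,
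\begin{align*}
g_n(z)+g_n'(z)&\leq g_n(a)+g_n'(a')+d(a,a')\\
&=g_n(x)+d(x,y)+g_n'(y)-\exc(\gamma_n(x,y)).
\end{align*}
The left hand side is at least $\min_K(g_n+g_n')$, which tends to $\mu$ as $K$ is finite. This gives \eqref{eq:excess}. Since the excess is non-negative, the case $x=y$ shows $u\geq\mu$ on $V$. Finally, \eqref{eq:curv} follows by adding two instances of \eqref{eq:comparison}.
\end{proof}

\begin{theorem}\label{thm:total}
Let $X,Y$ be opposite sets with $h(X),h(Y)<\infty$. Then,
\begin{equation}\label{eq:total}
\tau(X,Y)\leq h(X)+h(Y).
\end{equation}
If equality holds, then the Busemann functions of $X$ and $Y$ are unique, and $f:=b_X=-b_Y$ satisfies
\begin{enumerate}[(a)]
\item $\nabla_+f=\nabla_-f=1$,
\item $d(x,y)\kappa(x,y)=\Delta f(x)-\Delta f(y)$ for all $x\sim y$ with $x\leq_fy$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take any Busemann functions $b_X,b_Y$, and let $v$ be a minimum point of $u=b_X+b_Y$. By \eqref{eq:excess}, the excess of $\gamma_n(v,v)$ tends to zero. So \eqref{eq:curv} gives
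\[
\tau(X,Y)\leq h(X)+h(Y)-\Delta u(v).
\]
As $\Delta u(v)\geq0$, we obtain \eqref{eq:total}.

Assume equality. Then $\Delta u(v)=0$ at every minimum point $v$, so all neighbors of a minimum point are minimum points. By connectedness, $u=u(o)=0$. As $b_X$ and $b_Y$ were chosen independently, both are unique. Assertion (a) follows from $\nabla_-b_X=\nabla_-b_Y=1$.

If $x\sim y$ and $x\leq_fy$, then the right hand side of \eqref{eq:excess} vanishes. Hence $\tau(X,Y)$ is at most the right hand side of \eqref{eq:curv}, which means $d(x,y)\kappa(x,y)\geq\Delta f(x)-\Delta f(y)$. The reverse inequality holds by the definition of $\kappa$.
\end{proof}

The equality case leaves no room for a third end, whatever its volume.

\begin{theorem}\label{thm:ends}
If equality holds in \eqref{eq:total}, then $G$ has at most two ends. If it has two, then $f$ tends to $-\infty$ along one of them and to $+\infty$ along the other.
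\end{theorem}

\begin{proof}
Let $K\subset V$ be any finite non-empty set. By Lemma~\ref{lem:components}(2), there are components $C,C'$ of $V\setminus K$ with $h(X\cap C)=h(X)$ and $h(Y\cap C')=h(Y)$. A Busemann function of $X\cap C$ is then also one of $X$, so it equals $f$. We may thus assume that the paths $\alpha_n(v)$ start in $C$. For $v\notin C$ they meet $K$, and so $g_n(v)\geq\min_Kg_n+d(v,K)$. Passing to the limit, and arguing in the same way for $-f$ and $C'$, we find
\[
f(v)\geq\min_Kf+d(v,K)\ \text{ for }v\notin C,\qquad
f(v)\leq\max_Kf-d(v,K)\ \text{ for }v\notin C'.
\]
Hence $V\setminus(C\cup C')$ is finite, and $V\setminus K$ has at most two infinite components. If it has two, they are $C$ and $C'$, and the same inequalities give the limits of $f$.
\end{proof}

\subsection{Harmonic functions along thick lines}\label{sec:splitting}

In this subsection, $G$ has non-negative Ollivier curvature and $(X,Y)$ is a thick line. Then $\tau(X,Y)\geq0=h(X)+h(Y)$. So equality holds in \eqref{eq:total}, and Theorems~\ref{thm:total} and~\ref{thm:ends} apply.

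\begin{theorem}\label{thm:harmonic}
The function $f=b_X=-b_Y$ is harmonic and satisfies $\nabla_+f=\nabla_-f=1$.
\end{theorem}

\begin{proof}
All paths have non-negative total curvature. So \eqref{eq:comparison} gives $\Delta b_X\leq0$ and $\Delta b_Y\leq0$, that is, $\Delta f=0$. The gradient was computed in Theorem~\ref{thm:total}(a).
\end{proof}

\begin{corollary}\label{cor:flat}
Every vertex lies on a line whose edges all have curvature zero. In particular, $G$ is flat.
\end{corollary}

\begin{proof}
Since $\nabla_\pm f=1$, every vertex lies on a gradient line of $f$. Now apply Theorem~\ref{thm:total}(b).
\end{proof}

A graph is \emph{recurrent} if there are finitely supported functions $\varphi_n\to1$ pointwise with $\langle\varphi_n,\Delta\varphi_n\rangle\to0$. We use the cut-off functions of \cite{HM}.

\begin{corollary}\label{cor:recurrent}
If $G$ has two ends, then it is recurrent.
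\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ends}, the function $\varphi_n:=(1-|f|/n)_+$ has finite support. Moreover, there is a finite set $M$ such that $f$ has the same sign at $x$ and at all neighbors of $x$ whenever $x\notin M$. Around such a vertex, $\varphi_n$ is the maximum of two harmonic functions, so $\Delta\varphi_n(x)\geq0$. As $n\varphi_n\in\Lip(1)$, we conclude
\[
0\leq-\langle\varphi_n,\Delta\varphi_n\rangle\leq\frac1n\sum_{x\in M}\sum_yw(x,y)d(x,y)\longrightarrow0.\qedhere
\]
\end{proof}

It remains to find the parallels. The first step below is \cite[Lemma~3.1(ii)]{HeM}, for which we include a short argument.

\begin{proposition}\label{prop:parallel}
Let $d=d_0$, let $\gamma$ be a gradient line of $f$, and let $v\in V$. Then $v$ lies on a gradient line of $f$ whose Hausdorff distance to $\gamma$ is at most $2d(v,\gamma)$.
\end{proposition}

\begin{proof}
Let $x\leq_fy$ and $x'\sim x$. We claim that $x'\leq_fy'$ for some $y'\in B_1(y)$. Otherwise $x'\leq_fx$ fails as well, and for small $s>0$, the function
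\[
g:=\min\bigl(f,\ f(x')-s+d(x',\cdot)\bigr)\in\Lip(1)
\]
agrees with $f$ on $B_1(y)\cup\{x\}$. As $g\leq f$ and $g(x')<f(x')$, we get $\Delta g(x)<0=\Delta g(y)$. This contradicts \eqref{eq:telescope}, since $x\leq_gy$.

By induction, for $x\leq_fy$ and $x'\in B_r(x)$ there is $y'\in B_r(y)$ with $x'\leq_fy'$. The same holds for $-f$. Number the vertices of $\gamma$ so that $r:=d(v,\gamma)=d(v,\gamma_0)$. We obtain $v_n\in B_r(\gamma_n)$, $n\in\Z$, with $v_0=v$ and $v_n\leq_fv_{n+1}$. Joining consecutive $v_n$ by geodesics, which have length at most $2r+1$, gives the desired line.
\end{proof}

Theorem~\ref{thm:Main} is now proved.

\section{Counting ends}\label{sec:Count}

We turn to the last assertion of Theorem~\ref{thm:MainTotal}. The dimension count rests on a classical fact from linear algebra.

\begin{lemma}\label{lem:obtuse}
If $z_1,\ldots,z_N\in\R^k$ have pairwise negative inner products, then $N\leq k+1$.
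\end{lemma}

\begin{proof}
A non-trivial linear relation among $z_1,\ldots,z_{N-1}$ can be written as $z:=\sum_{i\in I}c_iz_i=\sum_{j\in J}c_jz_j$ with positive coefficients, where $I\neq\emptyset$ and $I\cap J=\emptyset$. Multiplying the two sums gives $z\cdot z\leq0$, so $z=0$. But $z\cdot z_N<0$. Hence $z_1,\ldots,z_{N-1}$ are independent.
\end{proof}

\begin{theorem}\label{thm:count}
Let $N\geq3$, and let $X_1,\ldots,X_N$ be pairwise opposite sets with $h(X_i)<\infty$. Let $F$ be a set of edges such that
\[
\tau_F(X_i,X_j)\geq h(X_i)+h(X_j)\qquad\text{for all }i\neq j.
\]
Then $|F|\geq N-1$.
\end{theorem}

\begin{proof}
We may assume that $F$ is finite. Choose a Busemann function $b_i$ for each $X_i$. Fix $i\neq j$, and let $\mu$ be the minimum of $u:=b_i+b_j$, which exists by Lemma~\ref{lem:sum}.

We first show that $u$ is not constant. Let $l$ be a third index. If $u$ were constant, then $2b_l=(b_l+b_i)+(b_l+b_j)-u$ would be bounded below by Lemma~\ref{lem:sum}. This is impossible for a Busemann function.

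We next find an edge $\{x,y\}\in F$ with
\begin{equation}\label{eq:special}
b_i(x)+b_j(y)=\mu-d(x,y).
\end{equation}
This statement is symmetric in $i$ and $j$, as the edge is unoriented. Since $u$ is not constant, it has a minimum point $v$ with $\Delta u(v)>0$. By Lemma~\ref{lem:sum}, the paths $\gamma_n(v,v)$ have excess tending to zero, and
\[
\limsup_{n\to\infty}T(\gamma_n(v,v))<h(X_i)+h(X_j).
\]
By assumption, only finitely many of them avoid $F$. So infinitely many of them cross the same edge of $F$, in the same direction and in the same one of their two halves. Exchanging $i$ and $j$ if necessary, and passing to the limit, we get $\{x,y\}\in F$ with $x\leq_{b_i}y\leq_{b_i}v$. Then
\[
\mu\leq u(y)\leq b_i(v)-d(y,v)+b_j(v)+d(y,v)=\mu.
\]
Thus $b_i(x)+b_j(y)=u(y)-d(x,y)=\mu-d(x,y)$, which is \eqref{eq:special}.

Finally, we orient the edges of $F$ arbitrarily. For $t>0$ and $1\leq l\leq N$, define $z_l\in\R^F$ by
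\[
z_l(p,q):=e^{-tb_l(p)}-e^{-tb_l(q)}.
\]
The contribution of the edge $(p,q)$ to $z_i\cdot z_j$ is
\[
e^{-tu(p)}+e^{-tu(q)}-e^{-t(b_i(p)+b_j(q))}-e^{-t(b_i(q)+b_j(p))}.
\]
Each positive term is at most $e^{-t\mu}$. Keeping only the negative term provided by \eqref{eq:special}, we obtain
\[
z_i\cdot z_j\leq e^{-t\mu}\bigl(2|F|-e^{td(x,y)}\bigr).
\]
For large $t$, this is negative for all pairs $i\neq j$ at once, and Lemma~\ref{lem:obtuse} gives $N\leq|F|+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MainCount}]
Let $F$ be the set of negatively curved edges, so that $\tau_F\geq0$. If there are $N\geq3$ ends of infinite volume, then Lemma~\ref{lem:components}(1) and Theorem~\ref{thm:count} give $N\leq k+1$. The bound is attained by $\Z$ for $k\leq1$, and by Example~\ref{ex:unzip} for $k\geq2$.
\end{proof}

\begin{corollary}\label{cor:unweighted}
An unweighted graph with at least $N\geq3$ ends satisfies $\sum_e\kappa_-(e)\geq N-1$, where the sum runs over all edges and $\kappa_-:=\max(-\kappa,0)$.
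\end{corollary}

\begin{proof}
If $g$ competes in the definition of $\kappa(x,y)$, then so does $\lfloor g+\theta\rfloor$ for every $\theta$, and $g=\int_0^1\lfloor g+\theta\rfloor\,d\theta$. So integer-valued functions suffice, and $\kappa$ is an integer. By Corollary~\ref{cor:MainCount}, at least $N-1$ edges have $\kappa\leq-1$.
\end{proof}

\section{Smooth lines}\label{sec:Smooth}

Throughout this section, $G$ has non-negative Ollivier curvature and \emph{bounded geometry}. The latter means that $d=d_0$, that the number of neighbors of a vertex is bounded, and that $m$ and the non-zero values of $w$ lie between two positive constants. We write
\[
D:=\sup_x\Deg(x)<\infty,\qquad q_{\min}:=\inf_{x\sim y}\frac{w(x,y)}{m(x)}>0,
\]
and denote by $I(x,y)$ the union of all geodesics from $x$ to $y$.

\begin{definition}
A line $(\gamma_n)_{n\in\Z}$ is \emph{smooth in the positive direction} if for every $n$ there are $b>a\geq n$ such that $I(\gamma_a,\gamma_b)$ contains a ball of radius one. It is \emph{smooth} if this holds for both $(\gamma_n)$ and $(\gamma_{-n})$.
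\end{definition}

\subsection{Large balls contain sets with small boundary}

For the simple random walk, the next lemma follows from polynomial growth \cite{BCH1}; see also \cite{Sa,HL}. To cover weights, we combine the coupling argument of \cite{Mu} with an entropy estimate in the spirit of \cite{KV,Sa}.

\begin{lemma}\label{lem:folner}
If $X\subset V$ contains balls of arbitrarily large radius, then $h(X)=0$.
\end{lemma}

\begin{proof}
Let $H:=\mathrm{id}+\frac1{3D}\Delta$ and $p_n(x,z):=H^n1_z(x)$. By non-negative curvature, $H$ maps $\Lip(1)$ into itself \cite[Lemma~2.2]{HM}. By Kantorovich duality, $p_1(x,\cdot)$ and $p_1(y,\cdot)$ have a coupling with expected distance at most $d(x,y)$.

We first show that
\[
\eta_n:=\sup_{x\sim y}\sum_z|p_n(x,z)-p_n(y,z)|\longrightarrow0.
\]
Let $x\neq y$, and let $z\sim x$ be closer to $y$ than $x$ is. The coupling puts mass at least $1/3\geq p_1(x,z)$ on $(x,y)$. For each $y'$, we remove the mass on $(z,y')$ and the same amount from $(x,y)$, and put this amount on each of $(z,y)$ and $(x,y')$. The marginals are unchanged, and the expected distance does not increase. The distance now drops with probability at least $c:=q_{\min}/(3D)$.

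Run two walks from adjacent vertices with these couplings, and let them move together once they meet. Their distance is a non-negative supermartingale, so it ever reaches $M\in\N$ with probability at most $1/M$. From any distance below $M$, the walks meet within $M$ steps with probability at least $c^M$. Hence $\eta_n\leq2/M+2(1-c^M)^{\lfloor n/M\rfloor}$ for all $M$, and so $\eta_n\to0$.

We next consider the entropy $S_n(x):=-\sum_zp_n(x,z)\log p_n(x,z)$. Using $\log s\leq s-1$ and $p_1(x,y)p_n(y,z)\leq p_{n+1}(x,z)$, we find
\begin{align*}
S_{n+1}(x)-\sum_yp_1(x,y)S_n(y)&=\sum_{y,z}p_1(x,y)p_n(y,z)\log\frac{p_n(y,z)}{p_{n+1}(x,z)}\\
&\leq\sum_{y\in B_1(x)}\sum_z|p_n(y,z)-p_{n+1}(x,z)|\leq2|B_1(x)|\eta_n.
\end{align*}
It follows that $\sup_xS_n(x)=o(n)$.

Finally, let $\eps>0$, and suppose that $\Per(\Omega)\geq\eps m(\Omega)$ for all $\Omega\subset B_n(x)$. For $\varphi$ supported in $B_n(x)$, the co-area formula and the Cauchy--Schwarz inequality give Cheeger's estimate
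\[
\eps\|\varphi\|^2\leq\sum_{\{y,z\}}w(y,z)|\varphi(y)^2-\varphi(z)^2|\leq\langle\varphi,-\Delta\varphi\rangle^{1/2}\sqrt{2D}\,\|\varphi\|.
\]
As $0\leq H\leq1$ on $\ell^2(V,m)$, we get $\|H\varphi\|^2\leq\langle\varphi,H\varphi\rangle\leq e^{-2\delta}\|\varphi\|^2$ with $\delta:=\eps^2/(12D^2)$. This applies to $H^j1_x$ for all $j<n$. By reversibility,
\[
p_n(x,z)=\frac{m(z)}{m(x)}H^n1_x(z)\leq\sqrt{\frac{m(z)}{m(x)}}\,e^{-\delta n}.
\]
Thus $S_n(x)\geq\delta n-\frac12\log(\sup m/\inf m)$, which is impossible for large $n$. So there is $n$ such that every ball of radius $n$ contains a set $\Omega$ with $\Per(\Omega)<\eps m(\Omega)$. Infinitely many vertices are centers of balls of radius $n$ in $X$, so such balls exist in $X\setminus B_r$ for every $r$. Hence $h(X)\leq\eps$.
\end{proof}

\subsection{Smooth lines are thick}

Curvature now inflates the balls of radius one to balls of every radius. Together with Theorem~\ref{thm:Main}, this proves Corollary~\ref{cor:MainSmooth}.

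\begin{theorem}\label{thm:smooth}
If $\gamma$ is a smooth line, then $X:=\bigcup_{n\geq0}I(\gamma_{-n},\gamma_0)$ and $Y:=\bigcup_{n\geq0}I(\gamma_0,\gamma_n)$ form a thick line.
\end{theorem}

\begin{proof}
The sets are opposite with $K=\{\gamma_0\}$. By Lemma~\ref{lem:folner} and symmetry, it suffices to find arbitrarily large balls in $Y$.

Choose $0\leq a_1<b_1\leq a_2<b_2\leq\ldots$ and vertices $z_k$ with $B_1(z_k)\subset I(\gamma_{a_k},\gamma_{b_k})$. The vertices
\[
\gamma_0,\ \gamma_{a_1},\ z_1,\ \gamma_{b_1},\ \gamma_{a_2},\ z_2,\ \gamma_{b_2},\ \ldots
\]
lie in this order on one geodesic ray. Put $\rho_n:=d(\gamma_n,\cdot)$ and $c_k:=\Delta\rho_0(z_k)$. On $B_1(z_k)$, we have $\rho_{a_k}=\rho_0-a_k$ and $\rho_{b_k}=b_k-\rho_0$. Therefore,
\[
\Delta\rho_{a_k}(z_k)=c_k=-\Delta\rho_{b_k}(z_k).
\]
The sequence $(c_k)$ is non-increasing by \eqref{eq:telescope}, and $|c_k|\leq D$. After discarding finitely many indices and renumbering, we have $c_k-c_l<q_{\min}$ for all $k<l$.

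Let $k<l$ and $x\in I(z_k,z_l)$. The function $E:=\rho_{a_k}+\rho_{b_l}-(b_l-a_k)$ takes values in $\N_0$ and vanishes exactly on $I(\gamma_{a_k},\gamma_{b_l})$, which contains $x$. A geodesic from $z_k$ to $x$ ascends $\rho_{a_k}$, and a geodesic from $z_l$ to $x$ ascends $\rho_{b_l}$. By \eqref{eq:telescope},
\[
\Delta E(x)\leq c_k-c_l<q_{\min}.
\]
So $E$ vanishes at all neighbors of $x$. For $2\leq k<l$, we have shown
\[
B_1(x)\subset I(\gamma_{a_k},\gamma_{b_l})\subset I(z_{k-1},z_{l+1})\qquad\text{for all }x\in I(z_k,z_l).
\]
Iterating $r$ times gives $B_r(z_{r+1})\subset I(z_1,z_{2r+2})\subset Y$.
\end{proof}

\section{Examples}\label{sec:Examples}

\subsection{Why not an ordinary line?}

Our counterexample to quasi-isometric splitting is a quotient of a lattice. Quotients of this kind were studied by Benjamini and Ellis \cite{BE} as graphs which look locally like a lattice.

\begin{example}\label{ex:orbifold}
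Let $L:=(\Z+\frac12)^6$ be the unweighted lattice with the $\ell^1$ norm $\|\cdot\|$, and let $G$ be its quotient by $x\mapsto-x$. The distance on $G$ is
\[
d([x],[y])=\min(\|x-y\|,\|x+y\|).
\]
\end{example}

\begin{proposition}
The graph of Example~\ref{ex:orbifold} is $12$-regular, has curvature zero on all edges, and contains a line. All its Lipschitz harmonic functions are constant, and it is not quasi-isometric to $M\times\R$ for any metric space $M$.
\end{proposition}

\begin{proof}
We have $\|x+y\|\geq2\|x\|-\|x-y\|\geq6-\|x-y\|$ on $L$. So the projection is isometric on sets of diameter at most three. The curvature of an edge only depends on the distances among its endpoints and their neighbors, since $1$-Lipschitz functions extend. Thus $G$ has the degree and the curvature of $\Z^6$.

The projection is also isometric on the positive orthant. This orthant contains the line formed by the two rays from $(\frac12,\ldots,\frac12)$ in the first two coordinate directions.

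A Lipschitz harmonic function on $G$ lifts to an even function on $L$. The coordinate differences of the lift are bounded and harmonic, hence constant. So the lift is affine and even, and therefore constant.

Suppose that $G$ is quasi-isometric to $M\times\R$. The translations of $\R$ then give quasi-isometries $\phi_k:V\to V$, with constants independent of $k$, such that $R_k:=d(o,\phi_k(o))\to\infty$. Divide the metric by $\sqrt{R_k}$. With base point $o$, the rescaled spaces converge to $(\R^6/\pm,0)$ in the pointed Gromov--Hausdorff sense. With base point $\phi_k(o)$ they converge to $(\R^6,0)$, because the ball of radius $\|x\|/2$ around $[x]$ is isometric to a lattice ball. The additive constants of the $\phi_k$ vanish in the limit. By the Arzel\`a--Ascoli theorem, a subsequence converges to a bi-Lipschitz homeomorphism $\R^6/\pm\to\R^6$ which maps $0$ to $0$. But $(\R^6\setminus\{0\})/\pm$ has fundamental group $\Z/2\Z$, while $\R^6\setminus\{0\}$ is simply connected.
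\end{proof}

\subsection{Why thick on both sides?}

\begin{example}\label{ex:wedge}
Let $G$ be the unweighted subgraph of $\Z^2$ induced on
\[
V:=\{(s,t):t\geq0,\ s+t\geq0\}.
\]
Its distance is the $\ell^1$ distance. Let $e,e'$ be the two standard unit vectors in either order. For $p\in V$, the lattice formula \cite[Lemma~6.2]{HM} gives
\[
\kappa(p,p+e)=1-1_V(p-e)-|1_V(p-e')-1_V(p+e-e')|.
\]
The last term vanishes unless $p$ lies on the diagonal $s+t=0$, and in that case $p-e\notin V$. Hence $\kappa\geq0$, and $\kappa((0,0),(1,0))=1$.

The origin has only two neighbors. A harmonic function with $\nabla_\pm f=1$ would have slope one on both edges at the origin, and would force $\kappa\leq0$ on both. So no such function exists.

However, for every $n\in\N$, the subsets $X:=\{s\leq0\}$ and $Y:=\{s\geq0,\ t<n\}$ of $V$ are opposite with $K=\{0\}\times\{0,\ldots,n-1\}$. Large rectangles show $h(X)=0$ and $h(Y)\leq1/n$. Moreover, a staircase descending along the diagonal to the origin, followed by the positive $s$-axis, is a line which is smooth in one direction.
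\end{example}

\subsection{Why $N-1$ edges?}

\begin{example}\label{ex:unzip}
For $k\geq2$, let $G$ be the unweighted graph on $\{1,\ldots,k\}\times\Z$ with edges $(i,n)\sim(i,n+1)$ for all $i,n$, and $(i,n)\sim(j,n)$ for $i\neq j$ and $n\leq0$. It has $k+1$ ends of infinite volume. We check that only the $k$ edges $(i,0)\sim(i,1)$ can be negatively curved. Let $g\in\Lip(1)$ with $g(y)-g(x)=1$.

Let $x=(i,n)$ and $y=(i,n+1)$ with $n\neq0$. The shift $\sigma$ in the second coordinate maps the neighbors of $x$ bijectively to those of $y$. So
\[
\Delta g(x)-\Delta g(y)=\sum_{z\sim x}\bigl(1+g(z)-g(\sigma z)\bigr)\geq0.
\]
Let $x=(i,n)$ and $y=(j,n)$ with $n\leq0$. Then
\[
\Delta g(x)-\Delta g(y)=k+\sum_\pm\bigl(1+g(i,n\pm1)-g(j,n\pm1)\bigr)\geq k-2\geq0,
\]
since the two pairs of vertices are at distance one and at most three, respectively.

Hence Theorem~\ref{thm:count} and Corollary~\ref{cor:MainCount} are sharp. For $k=2$, the two remaining edges have curvature $-1$, so Corollary~\ref{cor:unweighted} is sharp for three ends.
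\end{example}

\subsection{Why no harmonicity in the equality case?}

\begin{example}
Let $G=(\Z,w,m,d_0)$ be a birth-death chain with weights $w_n:=w(n,n+1)\geq1$ and measure $m(n):=w_{n-1}+w_n$. Assume $w_n/w_{n-1}\to1$ as $|n|\to\infty$. The function $f(n):=n$ is optimal in the definition of $\kappa(n,n+1)$, so
\[
\kappa(n,n+1)=\Delta f(n)-\Delta f(n+1),\qquad\Delta f(n)=\frac{w_n-w_{n-1}}{w_n+w_{n-1}}\longrightarrow0.
\]
Thus $\tau(-\N,\N)=0$, and equality holds in \eqref{eq:total}.

For $w_n=2+(-1)^n/(1+|n|)$, the negative part of the curvature is not even summable. For $w_n=(2n+1)^2$, the chain is transient since $\sum_n1/w_n<\infty$. It is not flat, and it has no harmonic function with constant gradient. So these three conclusions of Theorem~\ref{thm:Main} cannot be added to the equality case of Theorem~\ref{thm:MainTotal}.
\end{example}

\end{document}
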